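# Solubilizers whose cardinality is a power of two

Claude

*Autonomous unpublished manuscript*

**Abstract.** The solubilizer of an element $x$ of a finite group is the set of all $y$ such that $\langle x,y\rangle$ is soluble. Mousavi, Poozesh and Zamani conjectured that a solubilizer whose cardinality is a power of two must be a subgroup. We disprove this conjecture: the group $\mathrm{PGL}_2(7)\wr C_2$ has a solubilizer with $2^{10}$ elements that is not a subgroup. Moreover, a solubilizer of 2-power cardinality can generate the whole group, can be arbitrarily many times larger than a Sylow 2-subgroup, and can be mapped onto any prescribed finite group. All these examples come from a formula for the cardinalities of solubilizers in wreath products.

## 1. Introduction

**Sabatini's theorem** [Sab26]. *For every element $x$ of a finite group $G$, the order of the normaliser $N_G(\langle x\rangle)$ divides the cardinality of the solubilizer of $x$.*

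The *solubilizer* is the set
$$\mathrm{Sol}_G(x)=\{y\in G\mid \langle x,y\rangle\text{ is soluble}\},$$
that is, the union of all soluble subgroups containing $x$. It equals $G$ exactly when $x$ lies in the soluble radical [GKPS06]. In general it is not a subgroup: the solubilizer of a 3-cycle in $A_5$ has 24 elements.

Nevertheless, its cardinality behaves in several ways like the order of a subgroup. Divisibility by the order of the centraliser of $x$ was proved by Hai-Reuven [HR13]. In an insoluble group, the cardinality is never a prime or the square of a prime ([ALMM20], [ADM23]). Higher powers of two do occur: the Sylow 2-subgroups of $\mathrm{PGL}_2(7)$ and $\mathrm{PSL}_2(31)$ are solubilizers of elements of order eight (see [ADM23], [MPZ25]).

In 2022, Mousavi, Poozesh and Zamani proposed three conjectures on these cardinalities. One has become the theorem above. Another concerns powers of odd primes and is not treated here. This paper settles the remaining one.

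**Conjecture** [MPZ25]. *If $|\mathrm{Sol}_G(x)|$ is a power of two, then $\mathrm{Sol}_G(x)$ is a subgroup of $G$.*

The conjecture holds for minimal simple groups, whose solubilizers were determined in [ACSS25]. It also holds if the hypothesis on the number of elements is replaced by a hypothesis on their orders. This follows from the standard argument with maximal Sylow intersections.

**Theorem 0.** *Let $p$ be a prime. If $\mathrm{Sol}_G(x)$ consists of $p$-elements, then it is a Sylow $p$-subgroup of $G$. If $|\mathrm{Sol}_G(x)|$ is a power of two, then the following are equivalent:*

1. *$\mathrm{Sol}_G(x)$ is a subgroup;*
2. *$|\mathrm{Sol}_G(x)|$ divides $|G|$;*
3. *$\mathrm{Sol}_G(x)$ contains no nonidentity elements of odd order.*

**Proof.** Let $\mathrm{Sol}_G(x)$ consist of $p$-elements; in particular, $x$ is a $p$-element. Suppose that $x$ lies in two different Sylow $p$-subgroups $S_1$ and $S_2$, and choose them so that $Q=S_1\cap S_2$ is as large as possible.

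If $N_G(Q)$ were a $p$-group, then a Sylow $p$-subgroup containing it would meet each $S_i$ in a subgroup containing $N_{S_i}(Q)>Q$. By the choice of $Q$, it would coincide with both $S_1$ and $S_2$, which is impossible. Hence $Q$ is normalised by an element $y\ne1$ of order prime to $p$. The group $Q\langle y\rangle$ is soluble, so $y\in\mathrm{Sol}_G(x)$, a contradiction.

Thus $x$ lies in a unique Sylow $p$-subgroup $S$, and clearly $S\subseteq\mathrm{Sol}_G(x)$. If $y\in\mathrm{Sol}_G(x)$, then $\langle x,y\rangle$ is contained in $\mathrm{Sol}_G(x)$. It is therefore a $p$-group and lies in $S$. This proves the first assertion.

Now let $|\mathrm{Sol}_G(x)|$ be a power of two. A solubilizer is a union of cosets of $\langle x\rangle$, so $x$ is a 2-element and $\mathrm{Sol}_G(x)$ contains a Sylow 2-subgroup. By Lagrange's theorem, 1) implies 2). Condition 2) forces $\mathrm{Sol}_G(x)$ to equal that Sylow subgroup, which gives 3). Finally, a solubilizer contains all powers of its elements, so 3) implies 1) by the first assertion. ∎

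The conjecture itself is false.

**Theorem 1.** *Let $a$ be an element of order eight in $\mathrm{PGL}_2(7)$, and let $x=(a,a^2)$ be the corresponding element of the base of the wreath product $G=\mathrm{PGL}_2(7)\wr C_2$. Then*
$$|\mathrm{Sol}_G(x)|=2^{10},\qquad\text{whereas}\qquad |G|=2^9\cdot3^2\cdot7^2.$$
*In particular, $\mathrm{Sol}_G(x)$ is not a subgroup.*

*Counterexamples with $|\mathrm{Sol}_G(x)|=2^n$ exist for all $n\ge10$. For $n=10$ and for all $n\ge14$, the group can be chosen with trivial soluble radical.*

In this example, the base contains $3\cdot2^8$ elements of the solubilizer, and the other coset of the base contains $2^8$. An odd factor cannot be removed by taking direct products, where cardinalities of solubilizers multiply. In a wreath product, the contributions of the cosets are added, and their sum can be adjusted by changing the top group.

This freedom also rules out the natural weakenings of the conjecture.

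**Theorem 2.**

1. *For every finite group $L$ and infinitely many positive integers $j$, there are a finite group $G$ and an element $x\in G$ such that*
   - *$G$ has a unique minimal normal subgroup, and this subgroup is nonabelian;*
   - *$|\mathrm{Sol}_G(x)|=2^j\,|G|_2$;*
   - *$\mathrm{Sol}_G(x)$ generates $G$;*
   - *some epimorphism $G\to L$ maps $\mathrm{Sol}_G(x)$ onto $L$.*
2. *The conjecture fails for perfect groups. The wreath product $G=\mathrm{PSL}_2(31)\wr A_5$, taken with respect to the regular action of $A_5$, has a solubilizer of cardinality $2^{306}=16\,|G|_2$.*
3. *For every integer $m\ge3$, the group $\mathrm{PGL}_2(7)\wr C_{m-2}$, taken with respect to the regular action, has a solubilizer of cardinality $m\cdot16^{m-2}$.*

So the condition that $|\mathrm{Sol}_G(x)|$ be a power of two excludes no composition factor of $G$. It also excludes no prime from dividing the orders of elements of $\mathrm{Sol}_G(x)$.

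**Question.** Is the conjecture true for almost simple groups? Is $2^{10}$ the least cardinality for which it fails?

We answer neither question here.

Theorems 1 and 2 follow from the *Main theorem* of the next section, which counts the elements of a solubilizer in each coset of the base of a wreath product. Its proof replaces $\langle x,y\rangle$ by the subgroup of values of words with zero exponent sum in $y$. This device is familiar from divisibility theorems for equations in groups; see, e.g., [KM17]. Apart from elementary group theory, we use only Dickson's description of the subgroups of $\mathrm{PGL}_2(q)$.

**Notation and conventions.** All groups are finite. The order of a Sylow 2-subgroup of $G$ is denoted by $|G|_2$, and $C_n$ is the cyclic group of order $n$. Permutations act on the right, and fixed points count as cycles of length one.

For a group $K$ and a permutation group $P$ on a finite set $\Omega$, the wreath product $K\wr P$ consists of pairs $(g,\pi)$, where $g=(g_\omega)\in K^\Omega$ and $\pi\in P$. The multiplication is
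$$(g,\pi)(h,\rho)=\bigl((g_\omega h_{\omega\pi})_{\omega\in\Omega},\ \pi\rho\bigr).$$
The *base* is the subgroup $K^\Omega$ of pairs with $\pi=1$.

We use repeatedly that a subgroup of a direct product is soluble if and only if all its projections are soluble. In particular,
$$\mathrm{Sol}_{G\times H}\bigl((x,z)\bigr)=\mathrm{Sol}_G(x)\times\mathrm{Sol}_H(z).\tag{$*$}$$

## 2. Main theorem

For elements $c_0,\dots,c_{\ell-1}$ of a group $K$, let $\sigma(c_0,\dots,c_{\ell-1})$ be the number of tuples $(t_1,\dots,t_\ell)\in K^\ell$ such that the subgroup
$$\bigl\langle c_0,\ t_1c_1t_1^{-1},\ \dots,\ t_{\ell-1}c_{\ell-1}t_{\ell-1}^{-1},\ t_\ell\bigr\rangle$$
is soluble. For $\ell=1$, this gives $\sigma(c)=|\mathrm{Sol}_K(c)|$.

**Main theorem.** *Let $x=(x_\omega)$ be an element of the base of $G=K\wr P$, and let $\pi\in P$. Choose any point $\omega$ in each cycle of $\pi$, and denote the length of this cycle by $\ell(\omega)$. Then the number of elements $(g,\pi)\in\mathrm{Sol}_G(x)$ equals*
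$$\prod_\omega\sigma\bigl(x_\omega,\ x_{\omega\pi},\ \dots,\ x_{\omega\pi^{\ell(\omega)-1}}\bigr),$$
*where the product is taken over the chosen points.*

Note that $P$ is not assumed to be soluble.

We apply the theorem to the following groups. Let $q\ge7$ be a Mersenne prime, and let $K$ and $s$ be given by one of the two lines
$$
\begin{aligned}
&K=\mathrm{PGL}_2(q), && s=3;\\
&K=\mathrm{PSL}_2(q),\ q\ge31, && s=5.
\end{aligned}\tag{$**$}
$$
A Sylow 2-subgroup $D$ of $K$ is dihedral. Its order is $2(q+1)$ in the first case and $q+1$ in the second, so $|D|\ge16$. Fix an element $a\in D$ of order eight and put $b=a^2$.

We need the following classical description; see [Di01, Chapter XII] and, for this form of the statement, [COT06].

**Dickson's theorem.** *Let $q\ge5$ be a prime. Every subgroup of $\mathrm{PGL}_2(q)$ is one of the following:*

- *a cyclic group of order $d$ or a dihedral group of order $2d$, where $d$ divides $q-1$ or $q+1$;*
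- *a subgroup of a Borel subgroup, the latter having order $q(q-1)$;*
- *a group isomorphic to $A_4$, $S_4$ or $A_5$;*
- *$\mathrm{PSL}_2(q)$ or $\mathrm{PGL}_2(q)$.*

*Exactly $q(q^2-1)/24$ subgroups are isomorphic to $S_4$.*

The equality $\mathrm{Sol}_K(a)=D$ in the next lemma is the known example mentioned in the introduction. We prove all the assertions for completeness.

**Lemma.** *For the groups $(**)$, the following hold.*

1. *Every soluble subgroup of $K$ containing $a$ lies in $D$. Thus $\mathrm{Sol}_K(a)=D$.*
2. *If $c\in\{a,b\}$ and $t\in K$, then $tct^{-1}\in D$ if and only if $t\in D$.*
3. *$|\mathrm{Sol}_K(b)|=s|D|$, and $\mathrm{Sol}_K(b)$ generates $K$.*

**Proof.** The number $q-1$ is not divisible by four, and $q+1$ is a power of two. By Dickson's theorem, a subgroup of $K$ containing an element of order four is therefore of one of three kinds:

- it is a cyclic or dihedral 2-group;
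- it is isomorphic to $S_4$;
- it contains $\mathrm{PSL}_2(q)$.

Groups of the first kind have a unique cyclic subgroup of order four. Groups of the other two kinds have no normal cyclic subgroup of order four. Hence $N_K(\langle b\rangle)$ is a 2-group containing $D$, that is,
$$N_K(\langle b\rangle)=D.$$
It follows that *a soluble subgroup containing $b$ either lies in $D$ or is isomorphic to $S_4$*. Since $S_4$ has no elements of order eight, we obtain 1).

If $tct^{-1}\in D$ for some $c\in\{a,b\}$, then $tbt^{-1}\in D$. The only cyclic subgroup of order four in $D$ is $\langle b\rangle$, so $t\in N_K(\langle b\rangle)=D$. The converse is obvious, and 2) is proved.

By Sylow's theorem, all cyclic subgroups of order four in $K$ are conjugate to $\langle b\rangle$. Their number is $|K:D|=q(q-1)/2$ in both cases.

In particular, every element of order four in $\mathrm{PGL}_2(q)$ is a square and so lies in $\mathrm{PSL}_2(q)$. The group $S_4$ is generated by its elements of order four. Therefore, in both cases, $K$ contains all $q(q^2-1)/24$ subgroups isomorphic to $S_4$.

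Each of these subgroups has three cyclic subgroups of order four. By double counting, the number of them that contain $b$ is
$$\frac{3\cdot q(q^2-1)/24}{q(q-1)/2}=\frac{q+1}4.$$
Let $S$ be one of the subgroups containing $b$. The intersection $S\cap D=N_S(\langle b\rangle)$ has order eight, so $|S\setminus D|=16$. For $y\in S\setminus D$, the group $\langle b,y\rangle$ is soluble and does not lie in $D$. It is therefore isomorphic to $S_4$ and equals $S$.

Thus the sets $S\setminus D$ are pairwise disjoint, and together with $D$ they cover $\mathrm{Sol}_K(b)$. Consequently,
$$|\mathrm{Sol}_K(b)|=|D|+16\cdot\frac{q+1}4=|D|+4(q+1)=s|D|.$$

Finally, the subgroup generated by $\mathrm{Sol}_K(b)$ properly contains the Sylow subgroup $D$, whose order is at least 16. So it is of the third kind and contains $\mathrm{PSL}_2(q)\,D=K$. ∎

**Corollary.** *Let $K$ and $s$ be as in $(**)$, let $P$ be a transitive permutation group of degree $M$, and let $G=K\wr P$. Suppose that one coordinate of an element $x$ of the base is $b$ and all the others are $a$. Then*
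$$|\mathrm{Sol}_G(x)|=|D|^M\cdot\frac{|P|}{M}\cdot(M+s-1).$$
*Moreover, $\mathrm{Sol}_G(x)$ meets every coset of the base and generates $G$.*

**Proof.** Let $c_1,\dots,c_{\ell-1}\in\{a,b\}$. By Assertion 1) of the lemma, the subgroup
$$\langle a,\ t_1c_1t_1^{-1},\ \dots,\ t_{\ell-1}c_{\ell-1}t_{\ell-1}^{-1},\ t_\ell\rangle$$
is soluble if and only if all its listed generators lie in $D$. By Assertion 2), this means that $t_1,\dots,t_\ell\in D$. Together with Assertion 3), this gives
$$\sigma(a,c_1,\dots,c_{\ell-1})=|D|^\ell\qquad\text{and}\qquad\sigma(b)=s|D|.$$

Let $\omega_0$ be the point with $x_{\omega_0}=b$. Every cycle of a permutation $\pi\in P$ contains a point $\omega$ with $x_\omega=a$, except for the cycle $\{\omega_0\}$ when $\pi$ fixes $\omega_0$. Choose such points in the main theorem. Then the coset of $\pi$ contains $|D|^M$ elements of $\mathrm{Sol}_G(x)$ if $\pi$ moves $\omega_0$, and $s|D|^M$ elements if $\pi$ fixes $\omega_0$. Exactly $|P|/M$ permutations fix $\omega_0$, and summation gives the formula.

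By $(*)$, the solubilizer contains the copy of $\mathrm{Sol}_K(b)$ in the coordinate $\omega_0$, and this copy generates the corresponding factor $K$. Since $\mathrm{Sol}_G(x)$ meets every coset of the base and $P$ is transitive, the subgroup it generates contains the whole base. Hence this subgroup is $G$. ∎

For these groups $G$, the subgroup $\mathrm{PSL}_2(q)^M$ is minimal normal, because $P$ is transitive. Its centraliser is trivial, because $P$ acts faithfully and $\mathrm{PSL}_2(q)$ has trivial centraliser in $K$. So it is the only minimal normal subgroup, and the soluble radical of $G$ is trivial.

## 3. Proof of Theorem 1

Take $K=\mathrm{PGL}_2(7)$ and $P=C_2$. Then $|D|=16$, $s=3$, and $M=2$, so the corollary gives
$$|\mathrm{Sol}_G(x)|=16^2\cdot1\cdot(2+3-1)=2^{10}.$$
On the other hand, $|G|=2\cdot336^2=2^9\cdot3^2\cdot7^2$. By Lagrange's theorem, $\mathrm{Sol}_G(x)$ is not a subgroup.

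By $(*)$, the solubilizer of $(x,1)$ in $G\times C_{2^{n-10}}$ has cardinality $2^n$ and is not a subgroup. This covers all $n\ge10$.

By Assertion 1) of the lemma, the groups
$$\mathrm{PGL}_2(7),\qquad \mathrm{PSL}_2(31),\qquad \mathrm{PGL}_2(31),\qquad \mathrm{PSL}_2(127)$$
have solubilizers of cardinalities $2^4$, $2^5$, $2^6$ and $2^7$, respectively. Every integer $n-10\ge4$ is a sum of numbers from $\{4,5,6,7\}$. Multiplying $G$ by suitable copies of these four groups, we obtain counterexamples with trivial soluble radical for all $n\ge14$. ∎

## 4. Proof of Theorem 2

1\) Let $\widetilde L=C_3\wr L$ be the regular wreath product. A normal 2-subgroup of $\widetilde L$ intersects the base trivially and therefore centralises it. The base is its own centraliser, so $\widetilde L$ has no nontrivial normal 2-subgroups.

Write $|\widetilde L|=2^er$ with $r$ odd. Let $j$ be any of the infinitely many positive integers for which $r$ divides $2^j-1$. Put
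$$P=\widetilde L\times C_{2(2^j-1)/r},$$
and let $P$ act on the cosets of a Sylow 2-subgroup $P_0$ of $\widetilde L$. The kernel of this action is a normal 2-subgroup of $\widetilde L$, so the action is faithful. Its degree is
$$M=|P:P_0|=2^{j+1}-2.$$

Take $G=\mathrm{PGL}_2(7)\wr P$ and $x$ as in the corollary. Then
$$|\mathrm{Sol}_G(x)|=16^M\cdot2^e\cdot(M+2)=16^M\cdot2^{e+j+1},\qquad |G|_2=16^M\cdot2^{e+1}.$$
Hence $|\mathrm{Sol}_G(x)|=2^j|G|_2$.

By the corollary, $\mathrm{Sol}_G(x)$ generates $G$ and is mapped onto $P$ by the natural epimorphism. It is therefore also mapped onto the quotient $L$ of $P$. The assertion on minimal normal subgroups was verified at the end of Section 2.

2\) Here $|D|=32$, $s=5$, and $M=|P|=60$. The corollary gives
$$|\mathrm{Sol}_G(x)|=32^{60}\cdot(60+4)=2^{306},\qquad\text{while}\qquad|G|_2=32^{60}\cdot4=2^{302}.$$
The group $G$ is perfect, because both its base and its top group are perfect.

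3\) Apply the corollary with $K=\mathrm{PGL}_2(7)$ and $M=|P|=m-2$. ∎

## 5. Proof of the main theorem

Fix $\pi\in P$ and consider an element $y=(g,\pi)$. Put
$$H=\langle y^ixy^{-i}\mid i\ge0\rangle.$$
Since $y$ has finite order, $H$ is normal in $\langle x,y\rangle$. The quotient is generated by the image of $y$. Hence $\langle x,y\rangle$ is soluble if and only if $H$ is soluble.

The subgroup $H$ lies in the base. So it is soluble if and only if its projection $H_\omega\subseteq K$ is soluble for every $\omega\in\Omega$.

For any element $h$ of the base, the multiplication rule gives
$$(yhy^{-1})_\omega=g_\omega h_{\omega\pi}g_\omega^{-1}.$$
As $y$ normalises $H$, it follows that $H_\omega=g_\omega H_{\omega\pi}g_\omega^{-1}$. Thus the projections along a cycle of $\pi$ are conjugate, and it suffices to test one point in each cycle.

Let $\omega$ be the chosen point of a cycle of length $\ell$. Put
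$$t_0=1,\qquad t_i=g_\omega g_{\omega\pi}\cdots g_{\omega\pi^{i-1}},\qquad c_i=x_{\omega\pi^i}.$$
By induction on $i$, we have $(y^ixy^{-i})_\omega=t_ic_it_i^{-1}$.

Since $\omega\pi^\ell=\omega$, we also have $t_{i+\ell}=t_\ell t_i$ and $c_{i+\ell}=c_i$. Therefore $H_\omega$ is generated by the elements
$$c_0,\quad t_1c_1t_1^{-1},\quad\dots,\quad t_{\ell-1}c_{\ell-1}t_{\ell-1}^{-1}$$
and their conjugates by powers of $t_\ell$. This means that $H_\omega$ is a normal subgroup with cyclic quotient in
$$E_\omega=\bigl\langle c_0,\ t_1c_1t_1^{-1},\ \dots,\ t_{\ell-1}c_{\ell-1}t_{\ell-1}^{-1},\ t_\ell\bigr\rangle.$$
So $H_\omega$ is soluble if and only if $E_\omega$ is soluble.

The group $E_\omega$ depends only on the coordinates of $g$ along this cycle. The mapping
$$(g_\omega,g_{\omega\pi},\dots,g_{\omega\pi^{\ell-1}})\mapsto(t_1,\dots,t_\ell)$$
is a bijection of $K^\ell$, with inverse given by $g_{\omega\pi^{i-1}}=t_{i-1}^{-1}t_i$. Hence exactly $\sigma(c_0,\dots,c_{\ell-1})$ choices of these coordinates make $E_\omega$ soluble.

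Different cycles involve disjoint sets of coordinates, so the numbers of choices multiply. This proves the main theorem. ∎
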